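\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N_0}
\newcommand{\hi}{\mathcal H}
\newcommand{\ki}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fii}{\varphi}
\newcommand{\ip}[2]{\langle\,#1\,|\,#2\,\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lin}{\operatorname{lin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Uniqueness criteria for phase space observables]{Necessary and sufficient conditions for uniqueness in the moment problem for phase space observables}
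\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dilation theory is used to decide when a covariant phase space observable is determined by its moment operators. Uniqueness, known for the observables generated by the number states, is proved for every generating state whose number distribution is determinate on the half-line. For mixtures of number states with nonincreasing weights this condition is also necessary. For a pure generating state on $\R^d$ with determinate position distributions, uniqueness is shown to hold exactly when the set $U$ where the wave function does not vanish to infinite order is connected and satisfies $U-U=\R^d$. A corresponding criterion is obtained for mixed states in one degree of freedom. It follows that a phase space observable can be determinate although none of its probability measures is.
\end{abstract}
\maketitle

\section{Introduction and notations}

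A quantum observable which is not projection valued need not be recoverable from its moment operators, even when all of them are known. The question is of particular interest for the covariant phase space observables $A^T$. These describe joint measurements of position and momentum, and they are labelled by the states $T$. Dvure\v censkij, Lahti and Ylinen \cite{DLY} proved that $A^T$ is determined by its moment operators when $T$ is a number state. Their method is to show that sufficiently many of the probability measures of $A^T$ are exponentially bounded, and hence determinate.

A reduction to scalar measures also underlies the later uniqueness results for operator measures in \cite{KL,CEEZ}. It can be combined with finer scalar criteria, such as those of \cite{Petersen,BeTh,deJeu,PuSch}, but it gives only sufficient conditions. The moment operators of the Cartesian margins of a general $A^T$ were found in \cite{KLY06,KLY08}. There is also the related question whether a \emph{state} is determined by its moments. For this, uniqueness under an analytic growth condition is proved in \cite{KKW}, and examples of nonuniqueness are given in \cite{APP,Ma}. We know of no earlier necessary and sufficient condition for the determinacy of $A^T$.

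In this paper we work with the operator measure as a whole. Let $T$ be a state with finite moments in $d$ degrees of freedom. We prove the following.
\begin{enumerate}
\item[(a)] $A^T$ is determinate if the number distribution of $T$ is determinate on $[0,\infty)$ (Theorem \ref{number}). The same holds if all the position and momentum distributions of $T$ are determinate (Theorem \ref{both}). No growth condition is needed.
\item[(b)] For $d=1$ and $T=\sum t_n\kb nn$ with $t_0\ge t_1\ge\cdots$, the first condition in (a) is also necessary (Theorem \ref{passive}).
\item[(c)] Let $T=\kb\psi\psi$ have determinate position distributions, and let $U$ be the set where $\psi$ does not vanish to infinite order. Then $A^T$ is determinate if and only if $U$ is connected and $U-U=\R^d$ (Theorem \ref{pure}). For $d=1$ there is an exact criterion for mixed states as well (Theorem \ref{mixed}).
\item[(d)] There is a determinate $A^T$ none of whose measures $A^T_{\fii,\fii}$, $\fii\ne0$, is determinate (Theorem \ref{halfline}). Thus (c) cannot be obtained by applying any scalar criterion to these measures.
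\end{enumerate}
We do not obtain a necessary and sufficient condition covering every $T$; see Remark \ref{open}.

Let $\N=\{0,1,2,\dots\}$. A measure on a closed set $K\subseteq\R^n$ is \emph{determinate on $K$} if it has all its moments and no other measure on $K$ has the same moments. If $K$ is not mentioned, it is $\R^n$. A smooth function is \emph{flat} at a point if it vanishes there together with all its derivatives. The letter $r$ always denotes a polynomial, and inner products are linear in the second argument.

An \emph{observable} is a normalized positive operator measure $E$ on the Borel sets of $\R^n$, acting in a Hilbert space $\hi$. We put $E_{\fii,\fii'}(Z)=\ip{\fii}{E(Z)\fii'}$. By Naimark's theorem $E$ has a \emph{dilation} $(\ki,V,X)$. This consists of an isometry $V:\hi\to\ki$ and strongly commuting self-adjoint operators $X=(X_1,\dots,X_n)$ in $\ki$ such that $E(Z)=V^*\chi_Z(X)V$. If $E_{\fii,\fii}$ and $E_{\fii',\fii'}$ have all their moments, then
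\begin{equation}\label{dil}
\ip{f(X)V\fii}{g(X)V\fii'}=\int\overline f g\,dE_{\fii,\fii'}
\end{equation}
for all polynomially bounded Borel functions $f,g$.

Let $\cD\subseteq\hi$ be a dense subspace. Two observables $E,E'$ are \emph{$\cD$-equivalent} if $E_{\fii,\fii}$ and $E'_{\fii,\fii}$ have the same finite moments for each $\fii\in\cD$. By polarization, this says that their moment operators are defined and agree on $\cD$. Following \cite{KL}, we call $E$ \emph{$\cD$-determinate} if it is $\cD$-equivalent to no other observable.

Sections 2 and 3 contain the general results on scalar and operator measures. Section 4 introduces the phase space observables, and Section 5 derives an estimate valid for every observable with the moment operators of $A^T$. Uniqueness is studied through the number distribution in Section 6 and through the Cartesian margins in Section 7. Section 8 compares it with uniqueness for the probability measures and for the generating state.

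\section{Uniqueness in the scalar moment problem: the half-line and the integers}

We use two classical facts about a measure $\mu$ on $\R$ with all moments \cite{Akh}. If $\mu$ is determinate, then the polynomials are dense in $L^2(\mu)$ and multiplication by $x$ is essentially self-adjoint on them. If $\mu$ is indeterminate, then every point evaluation is bounded on the polynomials in the norm of $L^2(\mu)$. The next two lemmas are also essentially known.

\begin{lemma}\label{stieltjes}
Let $\mu$ be determinate on $[0,\infty)$. Then the polynomials are dense in $L^2(\mu)$. If $x_0\ge0$ and $\mu(\{x_0\})=0$, there is no $c>0$ such that
$$
c\,\bigl(|r_1(x_0)|^2+x_0|r_2(x_0)|^2\bigr)\le\int\bigl(|r_1|^2+x|r_2|^2\bigr)\,d\mu
\quad\text{for all } r_1,r_2.
$$
\end{lemma}

\begin{proof}
The density is \cite[Corollary 3.9]{BeTh}; see also \cite[Lemma 3.1]{DLY}. If such a $c$ existed, then by Stieltjes's theorem the moments of $\mu-c\delta_{x_0}$ would be those of a positive measure $\nu$ on $[0,\infty)$. Determinacy would give $\mu=\nu+c\delta_{x_0}$, a contradiction.
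\end{proof}

\begin{lemma}\label{expo}
Let $\sigma$ be a complex measure on $\R^n$ with $\int e^{a\|x\|}d|\sigma|<\infty$ for some $a>0$. If all the moments of $\sigma$ vanish, then $\sigma=0$.
\end{lemma}

\begin{proof}
The function $d\sigma/d|\sigma|$ is orthogonal to the polynomials, and these are dense in $L^2(|\sigma|)$ by \cite[Theorem 2.1]{DLY}.
\end{proof}

For a measure on $\N$, determinacy on $\N$ is formally much weaker than determinacy on $\R$. We show that the two agree for monotone weights. The use of extremal nodes is in the spirit of de Branges's work on Bernstein's problem \cite{deB}.

\begin{theorem}\label{monotone}
Let $\mu=\sum_{n\ge0}t_n\delta_n$ be a probability measure with $t_0\ge t_1\ge\cdots$. If $\mu$ is determinate on $\N$, then it is determinate on $\R$.
\end{theorem}

\begin{proof}
Suppose that $\mu$ has all its moments and is indeterminate on $\R$. Its support is then infinite, so all $t_n>0$. Put $v_n=(1+n)\sqrt{t_n}$. Then $v_n\to0$, and
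$$
|r(-1)|\le C\|r\|_{L^2(\mu)}\le C\sup_n v_n|r(n)|.
$$
Fix an integer $D\ge1$. Here and below, $C$ denotes varying constants depending only on $\mu$.

Give the real polynomials of degree less than $D$ the norm $\sup_nv_n|r(n)|$. The dual unit ball is the convex hull of the compact set $\{0\}\cup\{\pm v_n\delta_n\}$. By Carath\'eodory's theorem, applied in a supporting hyperplane, each boundary point of the ball is a convex combination of at most $D$ points of this set. Hence there are $\lambda_1<\dots<\lambda_D$ in $\N$ such that
$$
r(-1)=\sum_{k=1}^Dc_k\,r(\lambda_k)\quad(\deg r<D),\qquad \sum_k|c_k|/v_{\lambda_k}\le C.
$$
(There cannot be fewer than $D$ nodes, since $r$ could then vanish exactly at the nodes.) With $y_k=1+\lambda_k$, Lagrange's formula gives
\begin{equation}\label{lagr}
|c_k|=\prod_{j\ne k}\frac{y_j}{|y_j-y_k|}\le Cy_k\sqrt{t_{\lambda_k}},\qquad \sum_k|c_k|\le C .
\end{equation}

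Let $\Theta_m$ be the Chebyshev polynomial of degree $m$, and for $j\ge2$ take
$$
r(x)=\Theta_{j-1}(1-2x/\lambda_j)\prod_{k>j}(1-x/\lambda_k).
$$
Then $|r|\le1$ at every node, while $r(-1)\ge\Theta_{j-1}(1+2/\lambda_j)\ge2(j-1)^2/\lambda_j$. So there is $c\in(0,1]$, depending only on $\mu$, with
$$
y_j\ge cj^2,\qquad j=1,\dots,D.
$$

We now replace each node by three. Put $Y_{k,i}=\lfloor y_k/2\rfloor+3k+i$ for $i=0,1,2$. Since $k\le y_k$,
$$
\tfrac12y_k\le Y_{k,i}\le\tfrac12y_k+5k\le6y_k,\qquad
|Y_{j,i'}-Y_{k,i}|\ge\tfrac12|y_j-y_k|\quad(j\ne k).
$$
The $3D$ points $n_{k,i}=Y_{k,i}-1\in\N$ are thus distinct. For $\deg r<3D$ we have $r(-1)=\sum c_{k,i}\,r(n_{k,i})$, where
$$
|c_{k,i}|=\prod_{(j,i')\ne(k,i)}\frac{Y_{j,i'}}{|Y_{j,i'}-Y_{k,i}|}.
$$
Put $M=24y_k/c\ge k$. The two factors with $j=k$ are at most $6y_k$ each. A factor with $j\ne k$ and $j\le M$ is at most
$$
\frac{y_j}{|y_j-y_k|}\Bigl(1+\frac{10}{cj}\Bigr).
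$$
For $j>M$ we have $Y_{k,i}/Y_{j,i'}\le M/(2j^2)\le1/2$, so the factor is at most $\exp(M/j^2)$, and the product of all such factors is at most $e^6$. The factors with $j>M$ in (\ref{lagr}) exceed $1$. Therefore
$$
|c_{k,i}|\le Cy_k^{2+30/c}|c_k|^3\le Cy_k^{5+30/c}\,t_{\lambda_k}^{3/2}\le Ct_{\lambda_k}/y_k ,
$$
where the last step uses that $t_n$ decreases faster than any power of $n$. If $y_k\ge100/c$, then $5k\le y_k/2$ and so $n_{k,i}\le\lambda_k$. Otherwise $n_{k,i}\le600/c$. In both cases monotonicity gives $t_{\lambda_k}\le Ct_{n_{k,i}}$.

For each $D$ we have thus found real numbers $\sigma_n$ such that $(1+n)|\sigma_n|\le Ct_n$ and $\sum_n\sigma_nr(n)=r(-1)$ for $\deg r<3D$. Let $D\to\infty$ along a subsequence on which each $\sigma_n$ converges. By dominated convergence the limit has these properties for all $r$. The sequence $s_n=(1+n)\sigma_n$ is then nonzero, annihilates all polynomials, and satisfies $|s_n|\le Ct_n$. Hence $\sum(t_n+s_n/C)\delta_n$ is another measure on $\N$ with the moments of $\mu$.
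\end{proof}

\section{Marginal measures and commuting extensions}

The first result is an operator version of Petersen's theorem \cite[Theorem 3]{Petersen}. As in his proof, the variables are treated one at a time.

\begin{theorem}\label{petersen}
Let $E,E'$ be $\cD$-equivalent observables on $\R^n$, let $(\ki,V,X)$ be a dilation of $E$, and let $m\le n$. Assume that for each $j\le m$ the restriction of $X_j$ to
$$
\cD_j=\lin\{X_j^kV\fii: k\in\N,\ \fii\in\cD\}
$$
is essentially self-adjoint in $\overline{\cD_j}$. Then
$$
\int g(x_1,\dots,x_m)\,r(x)\,dE_{\fii,\fii'}(x)=\int g(x_1,\dots,x_m)\,r(x)\,dE'_{\fii,\fii'}(x)
$$
for all bounded Borel $g$, all $r$, and all $\fii,\fii'\in\cD$. If $m=n$, then $E=E'$.
\end{theorem}

\begin{proof}
Let $(\ki',V',X')$ be a dilation of $E'$. By (\ref{dil}), the map $X_j^kV\fii\mapsto (X'_j)^kV'\fii$ extends to an isometry $u_j:\overline{\cD_j}\to\ki'$. For $j\le m$ and nonreal $\lambda$, the space $(X_j-\lambda)\cD_j$ is dense in $\overline{\cD_j}$. So the resolvents of $X_j$ leave $\overline{\cD_j}$ invariant, and $u_j$ intertwines them with those of $X'_j$. The same then holds for all bounded Borel functions of $X_j$.

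It suffices to prove the formula for products $g_1(x_1)\cdots g_j(x_j)$, $j\le m$. For $j=0$ it is the assumed equivalence. Suppose that it holds for $g=g_1\cdots g_{j-1}$, and choose $\xi_l\in\cD_j$ converging to $\overline{g_j}(X_j)V\fii$. Then $u_j\xi_l\to\overline{g_j}(X_j')V'\fii$, and the induction hypothesis gives
$$
\ip{\xi_l}{g(X)r(X)V\fii'}=\ip{u_j\xi_l}{g(X')r(X')V'\fii'}.
$$
Letting $l\to\infty$ we get the formula for $gg_j$.
\end{proof}

When only the position margins are under control, what remains is an extension problem for the operators $P_j=-i\partial_j$. Let $\fh$ be a Hilbert space and $\cG\subseteq C_c^\infty(\R^d;\fh)$ a subspace invariant under differentiation, with closure $\overline\cG$ in $L^2(\R^d;\fh)$. An \emph{extension} $(u,B)$ for $\cG$ consists of an isometry $u$ of $\overline\cG$ into some Hilbert space and strongly commuting self-adjoint operators $B=(B_1,\dots,B_d)$ there, such that $B_juG=uP_jG$ for $G\in\cG$. We call $\cG$ \emph{rigid} if every extension satisfies
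\begin{equation}\label{rigid}
\ip{uG}{h(B)uG'}=\ip{G}{h(P)G'}
\end{equation}
for all $G,G'\in\overline\cG$ and all bounded Borel $h$.

Extensions acting within $L^2(U)$, for $\cG=C_c^\infty(U)$, are the subject of Fuglede's paper \cite{Fuglede}; see also \cite{CD}. The local translation argument in the next proof comes from that theory.

\begin{theorem}\label{domain}
Let $U\subseteq\R^d$ be open and nonempty, and let $\fh=\mathbb C$. Assume that $\cG\supseteq C_c^\infty(U)$ and that each $G\in\cG$ is flat at every point outside $U$. Then $\cG$ is rigid if and only if $U$ is connected and $U-U=\R^d$.
\end{theorem}

\begin{proof}
We have $\overline\cG=L^2(U)$. Let $\tau_a=e^{-ia\cdot P}$ be translation by $a$.

Suppose that $U$ is the disjoint union of nonempty open sets $U_1,U_2$, and put $uG=(\chi_{U_1}-\chi_{U_2})G$. For $G\in\cG$, flatness shows that $uG$ is smooth and $P_juG=uP_jG$. So $(u,P)$ is an extension. Choose $f\ne0$ in $C_c^\infty(U_1)$ and $a$ such that $\tau_af\in C_c^\infty(U_2)$. Then $\ip{u\tau_af}{\tau_auf}=-\|f\|^2$, and (\ref{rigid}) fails.

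Suppose that $a\notin U-U$. Then $U$ and $U+a$ are disjoint, so $u=(1+\tau_a)/\sqrt2$ is isometric on $L^2(U)$, and $(u,P)$ is an extension. Now
$$
\ip{uf}{h(P)uf}=\int h(p)\,(1+\cos a\cdot p)\,|\hat f(p)|^2\,dp ,
$$
and (\ref{rigid}) fails again.

Finally, let $U$ be connected with $U-U=\R^d$, and let $(u,B)$ be an extension. Let $f\in C_c^\infty(U)$, and let $b(s)$ be a smooth path from $0$ to $b$ with $\operatorname{supp}f+b(s)\subseteq U$ for all $s$. The function $s\mapsto e^{ib(s)\cdot B}u\tau_{b(s)}f$ has derivative zero, so
\begin{equation}\label{local}
e^{-ib\cdot B}uf=u\tau_bf.
\end{equation}
Fix $a\in\R^d$. Given $x,y\in U$, choose $x',y'\in U$ with $x'-y'=x-y-a$. Put $b=x'-x$ and $c=y'-y$, so that $c-b=a$. Join $x$ to $x'$ and $y$ to $y'$ by smooth paths in $U$. If $f$ and $g$ are supported in small enough balls about $x$ and $y$, then (\ref{local}) gives
$$
\ip{uf}{e^{-ia\cdot B}ug}=\ip{e^{-ib\cdot B}uf}{e^{-ic\cdot B}ug}=\ip{\tau_bf}{\tau_cg}=\ip f{\tau_ag}.
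$$
For arbitrary $f,g\in C_c^\infty(U)$, finitely many such products of balls cover $\operatorname{supp}f\times\operatorname{supp}g$. A sufficiently fine partition of unity then shows that the first and last expressions are still equal. Since $a$ is arbitrary, (\ref{rigid}) follows from the uniqueness of the Fourier--Stieltjes transform.
\end{proof}

For $d=1$, rigidity is decided by Naimark's criterion for the uniqueness of the spectral function of a symmetric operator \cite[Appendix I]{AG}. We recall the proof.

\begin{lemma}\label{naimark}
For $d=1$, $\cG$ is rigid if and only if at least one of $(\partial+1)\cG$ and $(\partial-1)\cG$ is dense in $\overline\cG$.
\end{lemma}

\begin{proof}
These spaces are $(P\mp i)\cG$. If one of them is dense, so is $(P-\lambda)\cG$ for all $\lambda$ in the corresponding open half-plane. The identity $(B-\lambda)^{-1}u(P-\lambda)G=uG$ then shows that $u^*(B-\lambda)^{-1}u$ is the same for all extensions, and Stieltjes inversion gives (\ref{rigid}).

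Otherwise there are unit vectors $e_\pm\in\overline\cG$ orthogonal to $(P\pm i)\cG$. Extend the Cayley transform $(P+i)G\mapsto(P-i)G$ by $e_+\mapsto\theta e_-$, where $|\theta|=1$. This defines a symmetric extension of $P|_\cG$, which has a self-adjoint extension $B$ in a larger space. Since $\ip{e_-}{(B-i)(B+i)^{-1}e_+}=\theta$ is arbitrary, $\cG$ is not rigid.
\end{proof}

\section{Phase space observables}

Let $\hi=L^2(\R^d)$, let $\cS$ be the Schwartz space, and let $\cF$ be the linear span of the number states (Hermite functions) $\ket m$, $m\in\N^d$. Let $R=(Q_1,\dots,Q_d,P_1,\dots,P_d)$ be the position and momentum operators, and $\cW$ the unital $*$-algebra they generate on $\cS$. We put $a_j=(Q_j+iP_j)/\sqrt2$ and $N=\sum_ja_j^*a_j$, so that $N\ket m=|m|\,\ket m$ with $|m|=\sum_jm_j$. For $z=(q,p)\in\R^{2d}$ let $(W(z)\fii)(x)=e^{ip\cdot x}\fii(x-q)$. Then $W(z)R_jW(z)^*=R_j-z_j$.

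A state $T$, that is, a positive operator of trace one, generates the phase space observable
$$
A^T(Z)=\frac1{(2\pi)^d}\int_ZW(z)TW(z)^*\,dz.
$$
We call $A^T$ \emph{determinate} if it is $\cF$-determinate. The competing observables are not assumed to be covariant.

Write $T=\sum_i\kb{\psi_i}{\psi_i}$ with nonzero orthogonal vectors $\psi_i$. Let $\fh$ be the $\ell^2$-space of the index set, and put $\Omega=(\overline{\psi_i})_i\in L^2(\R^d;\fh)$. For $\fii\in\hi$ and $G\in L^2(\R^d;\fh)$ define
$$
(\fii\odot G)(q,y)=\fii(q+y)\,G(y).
$$
This is a vector of $\ki^0=L^2(\R^d,dq)\otimes L^2(\R^d,dy;\fh)$, and $\ip{\fii\odot G}{\fii'\odot G'}=\ip\fii{\fii'}\ip G{G'}$. Since
$$
\ip{W(z)\psi_i}{\fii}=e^{-ip\cdot q}\int e^{-ip\cdot y}\fii(q+y)\overline{\psi_i(y)}\,dy,
$$
we get a dilation $(\ki^0,V^0,X^0)$ of $A^T$ by taking $V^0\fii=\fii\odot\Omega$ and $X^0=(q,-i\nabla_y)$. This is the familiar realization of $A^T$ with an auxiliary system \cite{Holevo}. For Schwartz functions $\fii,G$ and $j\le d$,
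\begin{equation}\label{action}
\begin{split}
X^0_j(\fii\odot G)&=Q_j\fii\odot G-\fii\odot Q_jG,\\
X^0_{d+j}(\fii\odot G)&=P_j\fii\odot G+\fii\odot P_jG.
\end{split}
\end{equation}

The $j$th margin of $A^T_{\fii,\fii}$ is the convolution of the distribution of $R_j$ in $\fii$ with that of $-R_j$ in $T$. It has all its moments only if both factors do \cite{KLY08}. Hence, for $\fii\ne0$, the measure $A^T_{\fii,\fii}$ has all its moments only if $\fii$ and $\Omega$ are Schwartz functions. The converse follows from (\ref{action}). \emph{From now on all generating states are assumed to have finite moments}, by which we mean that $\Omega$ is a Schwartz function, or equivalently that $\tr[TN^k]<\infty$ for all $k$.

\begin{remark}\rm
Our notion of determinacy is the one established for the number states in \cite[Section 6]{DLY}. It implies that $A^T$ is determined by its moment operators on their maximal domains. When $A^T$ is not determinate, Lemma \ref{schwartz} below gives a different observable with the same moment operators on all of $\cS$. In that case we do not compare the maximal domains.
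\end{remark}

\section{On the moment operators of $A^T$}

In this section $E$ is any observable $\cF$-equivalent to $A^T$, and $(\ki,V,X)$ is a dilation of $E$.

\begin{lemma}\label{schwartz}
$E$ is $\cS$-equivalent to $A^T$.
\end{lemma}

\begin{proof}
For $\fii\in\cF$ we have $\|r(X)V\fii\|=\|r(X^0)V^0\fii\|$. By (\ref{action}) the right side is a continuous seminorm on $\cS$. Since $\cF$ is dense in $\cS$ and $r(X)$ is closed, $\fii\mapsto r(X)V\fii$ is defined and continuous on $\cS$. The equality of the moments extends by continuity.
\end{proof}

For $w\in\cW$ the operator $w_z=W(z)wW(z)^*$ depends polynomially on $z$, say $w_z=\sum_lr_l(z)w_l$ with $w_l\in\cW$. We substitute $X$ for $z$ and define
$$
J(\fii,w)=\sum_lr_l(X)Vw_l\fii\in\ki,\qquad\fii\in\cS.
$$
This is bilinear in $(\fii,w)$, and $J(\fii,1)=V\fii$. From $(wR_j)_z=w_z(R_j-z_j)$ we get
\begin{equation}\label{rec}
X_jJ(\fii,w)=J(R_j\fii,w)-J(\fii,wR_j).
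\end{equation}

\begin{lemma}\label{gram}
For $\fii,\fii'\in\cS$ and $w,w'\in\cW$,
$$
\ip{J(\fii,w)}{J(\fii',w')}=\ip\fii{\fii'}\,\tr[Tw'w^*].
$$
\end{lemma}

\begin{proof}
By (\ref{dil}) and Lemma \ref{schwartz}, the left side may be computed in $(\ki^0,V^0,X^0)$. There (\ref{action}), (\ref{rec}) and induction on the degree of $w$ give $J(\fii,w)=\fii\odot(\overline{w^*\psi_i})_i$.
\end{proof}

\begin{corollary}\label{states}
$A^T$ and $A^{T'}$ are $\cF$-equivalent if and only if $\tr[Tw]=\tr[T'w]$ for all $w\in\cW$. If $A^T$ is determinate, these equalities force $T'=T$.
\end{corollary}

\begin{proof}
Necessity follows from Lemma \ref{gram} and sufficiency from (\ref{action}). If $A^T=A^{T'}$, we get $T=T'$ by evaluating the continuous densities at $z=0$.
\end{proof}

We need the same substitution for functions which are not polynomials. Let $\cT=\cS(\R^{2d}\times\R^d)$, regarded as a space of functions $\Phi:\R^{2d}\to\cS$. With $\Phi_k(z)=\ip k{\Phi(z)}$, the Hermite expansion $\Phi=\sum_k\Phi_k\otimes\ket k$ converges in $\cT$. Moreover,
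$$
\|\Phi\|_*=\sum_k\sup_z|\Phi_k(z)|
$$
is a continuous norm on $\cT$, because $(1+|k|)^{d+1}|\Phi_k(z)|\le\|(1+N)^{d+1}\Phi(z)\|$. Hence
$$
I(\Phi)=\sum_k\Phi_k(X)V\ket k
$$
defines a continuous linear map $I:\cT\to\ki$. For $h\in\cS(\R^{2d})$ and $\fii\in\cS$ it satisfies
$$
I(h\otimes\fii)=h(X)V\fii,\qquad I(h\Phi)=h(X)I(\Phi).
$$
Each $w\in\cW$ acts continuously on $\cT$ by $(w\cdot\Phi)(z)=w_z\Phi(z)$.

\begin{lemma}\label{estimate}
We have $I(w\cdot(h\otimes\fii))=h(X)J(\fii,w)$, and
$$
\|I(w\cdot\Phi)\|\le\|\Phi\|_*\,\tr[Tww^*]^{1/2},\qquad w\in\cW,\ \Phi\in\cT.
$$
\end{lemma}

\begin{proof}
The identity holds because $w\cdot(h\otimes\fii)=\sum_lhr_l\otimes w_l\fii$. By continuity it gives $I(w\cdot\Phi)=\sum_k\Phi_k(X)J(\ket k,w)$. By Lemma \ref{gram}, each $J(\ket k,w)$ has norm $\tr[Tww^*]^{1/2}$.
\end{proof}

\section{The uniqueness of $A^T$ through the number distribution}

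The \emph{number distribution} of $T$ is the measure $\mu=\sum_nt_n\delta_n$, where $t_n=\sum_{|m|=n}\langle m|T\ket m$. In the following theorem $T$ need not commute with $N$. A classical counterpart is the theorem of Berg and Thill \cite{BeTh} that a rotation invariant measure is determinate if and only if its image under $x\mapsto\|x\|^2$ is determinate on $[0,\infty)$.

\begin{theorem}\label{number}
If the number distribution of $T$ is determinate on $[0,\infty)$, then $A^T$ is determinate.
\end{theorem}

\begin{proof}
Let $E$ be $\cF$-equivalent to $A^T$, and keep the notation of Section 5. We shall split $E_{\fii,\fii}$ into complex measures with Gaussian decay whose moments do not depend on $E$. Throughout, $h\in C_c^\infty(\R^{2d})$.

\emph{Step 1.} Put $\Psi_{h,m}(z)=h(z)W(z)\ket m$. Then $\Psi_{h,m}\in\cT$ and $(w\cdot\Psi_{h,m})(z)=h(z)W(z)w\ket m$. We claim that
\begin{equation}\label{null}
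I(\Psi_{h,m})=0\quad\text{whenever } t_{|m|}=0.
\end{equation}
Let $n=|m|$. Lemma \ref{estimate} with $w=r_1(N)$ gives
$$
|r_1(n)|^2\,\|I(\Psi_{h,m})\|^2\le\|\Psi_{h,m}\|_*^2\int|r_1|^2\,d\mu .
$$
If $n>0$, choose $j$ with $m_j>0$, and let $m'$ be $m$ with $m_j$ lowered by one. For $w=r_2(N)a_j^*$ we have $w\ket{m'}=\sqrt{m_j}\,r_2(n)\ket m$ and $ww^*\le N|r_2(N)|^2$. Hence
$$
m_j|r_2(n)|^2\,\|I(\Psi_{h,m})\|^2\le\|\Psi_{h,m'}\|_*^2\int x|r_2|^2\,d\mu .
$$
If $t_n=0$ and $I(\Psi_{h,m})\ne0$, these inequalities contradict Lemma \ref{stieltjes} with $x_0=n$. This proves (\ref{null}).

\emph{Step 2.} Fix $\fii\in\cF$, and put
$$
c_m(z)=\langle m|W(z)^*\fii\rangle,\qquad \Phi^{(n)}(z)=\sum_{|m|=n}c_m(z)W(z)\ket m .
$$
Each $c_m$ is a polynomial times $\exp(-\|z\|^2/4-ip\cdot q/2)$. So both $\Phi^{(n)}$ and $e^{\|z\|^2/8}\Phi^{(n)}$ belong to $\cT$. We also have
\begin{equation}\label{expansion}
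h\otimes\fii=\sum_{k=0}^\infty h\Phi^{(k)}\quad\text{in }\cT .
\end{equation}
Indeed, this is the image of the Hermite expansion of $h(z)W(z)^*\fii$ under multiplication by $W(z)$, which is continuous on the elements of $\cT$ vanishing for $z\notin\operatorname{supp}h$. Since $h\Phi^{(k)}=\sum_{|m|=k}\Psi_{hc_m,m}$, Step 1 shows that $I(h\Phi^{(k)})=0$ if $t_k=0$.

Fix $n$ with $t_n>0$. By Lemma \ref{stieltjes} there are polynomials $r_l$ converging to $\chi_{\{n\}}$ in $L^2(\mu)$. By Lemma \ref{gram} the vectors $J(\fii,r_l(N))$ converge to some $\eta_n\in\ki$. From Lemma \ref{estimate} and (\ref{expansion}),
$$
h(X)J(\fii,r_l(N))=\sum_kI\bigl(r_l(N)\cdot h\Phi^{(k)}\bigr)=\sum_kr_l(k)\,I(h\Phi^{(k)}).
$$
By the same lemma, the part of this sum with $k>M$ has norm at most
$$
\|r_l\|_{L^2(\mu)}\,\Bigl\|\sum_{k>M}h\Phi^{(k)}\Bigr\|_* ,
$$
which tends to zero as $M\to\infty$, uniformly in $l$. The terms with $t_k=0$ vanish, and $r_l(k)\to\delta_{kn}$ for the others. Thus $h(X)\eta_n=I(h\Phi^{(n)})=h(X)I(\Phi^{(n)})$. As $h$ is arbitrary,
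\begin{equation}\label{gauss}
\eta_n=I(\Phi^{(n)})=e^{-\|X\|^2/8}\,I\bigl(e^{\|z\|^2/8}\Phi^{(n)}\bigr),
\end{equation}
where $\|X\|^2$ stands for $\sum_jX_j^2$.

\emph{Step 3.} For $t_n>0$ consider the complex measure $\sigma_n(Z)=\ip{V\fii}{\chi_Z(X)\eta_n}$. By (\ref{gauss}), $\int e^{\|z\|^2/8}d|\sigma_n|<\infty$. Its moments are given by
$$
\int r\,d\sigma_n=\lim_l\ip{\overline r(X)V\fii}{J(\fii,r_l(N))},
$$
and by (\ref{dil}) and Lemma \ref{schwartz} they do not depend on $E$. By Lemma \ref{expo}, neither does $\sigma_n$. Finally, (\ref{expansion}) gives
$$
\int h\,dE_{\fii,\fii}=\ip{V\fii}{I(h\otimes\fii)}=\sum_{n:\,t_n>0}\int h\,d\sigma_n .
$$
The same formula holds for $A^T$. So $E_{\fii,\fii}=A^T_{\fii,\fii}$ for all $\fii\in\cF$, and $E=A^T$.
\end{proof}

The result of \cite{DLY} is the case where $d=1$ and $\mu$ is a point mass. For monotone mixtures of number states the condition of Theorem \ref{number} is exact.

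\begin{theorem}\label{passive}
Let $d=1$, $T=\sum_nt_n\kb nn$ and $\mu=\sum_nt_n\delta_n$. Each of the following statements implies the next.
\begin{enumerate}
\item[{\rm(i)}] $\mu$ is determinate on $[0,\infty)$.
\item[{\rm(ii)}] $A^T$ is determinate.
\item[{\rm(iii)}] $\mu$ is determinate on $\N$.
\end{enumerate}
If $t_0\ge t_1\ge\cdots$, all three are equivalent.
\end{theorem}

\begin{proof}
The first implication is Theorem \ref{number}. For $w\in\cW$, normal ordering shows that $\langle n|w\ket n$ is a polynomial in $n$. So if $\sum t'_n\delta_n$ has the moments of $\mu$, then $T'=\sum t_n'\kb nn$ satisfies $\tr[T'w]=\tr[Tw]$ for all $w$. By Corollary \ref{states}, (ii) implies (iii). The last assertion follows from Theorem \ref{monotone}.
\end{proof}

\begin{corollary}
Let $d=1$, and let $T$ be proportional to $\exp(-N^\gamma)$, $\gamma>0$. Then $A^T$ is determinate if and only if $\gamma\ge1/2$.
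\end{corollary}

\begin{proof}
For $\gamma\ge1/2$ the moments of $\mu$ satisfy $s_k\le C^k(2k)!$. Hence Carleman's condition $\sum s_k^{-1/(2k)}=\infty$ for determinacy on $[0,\infty)$ holds. For $\gamma<1/2$, take a real, even, $2\pi$-periodic function $f\ne0$ which vanishes near $0$ and lies in a Gevrey class of order strictly between $1$ and $1/(2\gamma)$. Its Fourier coefficients satisfy $|f_k|\le Ce^{-|k|^{2\gamma}}$. The real measure $\sigma=\sum_kf_k\delta_{k^2}$ is nonzero, has vanishing moments, and satisfies $|\sigma|\le C'\mu$. So $\mu+\sigma/C'$ shows that (iii) fails.
\end{proof}

\begin{remark}\rm
Theorem \ref{number} allows arbitrarily fast growth of the moments. Let $1=n_1<n_2<\cdots$ be integers, and let $\mu=c\sum_jn_j^{-2j}\delta_{n_j}$ be normalized, so that $c\ge1/2$. The polynomials $r_l(x)=\prod_{j\le l}(1-x/n_j)$ satisfy $r_l(-1)\ge1$ and $\int r_l^2\,d\mu\le\sum_{j>l}n_j^{-2}\to0$. So $\mu$ is determinate. Its moment of order $2j+1$ is at least $n_j/2$, and $n_j$ may be chosen as large as we like.
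\end{remark}

\section{The uniqueness of $A^T$ through its Cartesian margins}

Let $\mu_j$ be the distribution of $R_j$ in the state $T$. Thus $\mu_1,\dots,\mu_d$ are the position distributions of $T$, and $\mu_{d+1},\dots,\mu_{2d}$ are its momentum distributions.

\begin{lemma}\label{margin}
Let $E$ be $\cF$-equivalent to $A^T$. If $\mu_j$ is determinate, then $X_j$ satisfies the hypothesis of Theorem {\rm\ref{petersen}} with $\cD=\cS$.
\end{lemma}

\begin{proof}
By (\ref{rec}), $\cD_j$ is spanned by the vectors $J(\fii,r(R_j))$. By Lemma \ref{gram}, the map $J(\fii,r(R_j))\mapsto\fii\otimes r$ is an isometry of $\cD_j$ onto $\cS\otimes\mathbb C[x]\subseteq\hi\otimes L^2(\mu_j)$. It carries $X_j$ to $R_j\otimes1-1\otimes x$. Since $R_j$ and $x$ are essentially self-adjoint on $\cS$ and $\mathbb C[x]$, this operator is essentially self-adjoint on their tensor product \cite[Theorem VIII.33]{RS}.
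\end{proof}

Lemmas \ref{schwartz} and \ref{margin} and Theorem \ref{petersen} give the following.

\begin{theorem}\label{both}
If $\mu_1,\dots,\mu_{2d}$ are determinate, then $A^T$ is determinate.
\end{theorem}

We now drop the assumption on the momentum distributions. Put
$$
\cG_T=\lin\{f\,\partial^\beta\Omega: f\in C_c^\infty(\R^d),\ \beta\in\N^d\}\subseteq C_c^\infty(\R^d;\fh).
$$

\begin{theorem}\label{reduction}
If $A^T$ is determinate, then $\cG_T$ is rigid. The converse holds if the position distributions of $T$ are determinate.
\end{theorem}

\begin{proof}
Write $X=(X_q,X_p)$ in any dilation. Below $g\in C_c^\infty(\R^d)$, $\fii\in\cS$, and $h$ is a bounded Borel function on $\R^d$. Consider the subspaces
\begin{align*}
\cE_1&=C_c^\infty(\R^d)\otimes\cG_T,\\
\cE_2&=\lin\{g(q)\fii(q+y)\partial^\beta\Omega(y)\}=\lin\{g(X^0_q)(X^0_p)^\beta V^0\fii\}
\end{align*}
of $\ki^0$; the last equality follows from (\ref{action}). Both are invariant under all $X^0_j$.

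Give the common domain of the operators $r(X^0)$ the \emph{graph topology} defined by the seminorms $\|r(X^0)\xi\|$. For each $\beta$, the map $F\mapsto F(q,y)\partial^\beta\Omega(y)$ is continuous from $\cS(\R^{2d})$ to this topology. The functions $g(q)f(y)$, $f\in C_c^\infty(\R^d)$, span a dense subspace of $\cS(\R^{2d})$, and so do the functions $g(q)\fii(q+y)$. Hence $\cE_1$ and $\cE_2$ have the same graph closure $\cE$. It contains $V^0\fii=\lim_lg(X^0_q/l)V^0\fii$, where $g(0)=1$. All three spaces have the norm closure $\cM=L^2(\R^d)\otimes\overline{\cG_T}$. Since the operators $r(X)$ are closed, an isometry $\Gamma:\cM\to\ki$ which satisfies
\begin{equation}\label{inter}
r(X)\Gamma\xi=\Gamma r(X^0)\xi\quad\text{for all } r
\end{equation}
on $\cE_1$ or on $\cE_2$ satisfies it on all of $\cE$.

Assume that $A^T$ is determinate, and let $(u,B)$ be an extension for $\cG_T$. Put $\Gamma=1\otimes u$, $X=(q\otimes1,1\otimes B)$ and $V=\Gamma V^0$. Then (\ref{inter}) holds on $\cE_1$, and hence on $V^0\cS$. So the observable $V^*\chi_Z(X)V$ is $\cS$-equivalent to $A^T$, and therefore equals $A^T$. Moreover,
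\begin{equation}\label{gamma}
\Gamma\,g(X^0_q)(X^0_p)^\beta V^0\fii=g(X_q)X_p^\beta V\fii .
\end{equation}
By (\ref{dil}) it follows that
\begin{equation}\label{compress}
\ip{\Gamma\xi}{h(X_p)\Gamma\xi'}=\ip{\xi}{h(X^0_p)\xi'}
\end{equation}
for $\xi,\xi'\in\cE_2$, and so for $\xi,\xi'\in\cM$. Taking $\xi=g\otimes G$ and $\xi'=g\otimes G'$, we get (\ref{rigid}).

Conversely, assume that $\cG_T$ is rigid and that $\mu_1,\dots,\mu_d$ are determinate. Let $E$ be $\cF$-equivalent to $A^T$, with dilation $(\ki,V,X)$. By Lemma \ref{margin} and Theorem \ref{petersen} with $m=d$, formula (\ref{gamma}) defines an isometry $\Gamma:\cM\to\ki$, and $\Gamma V^0=V$. It satisfies (\ref{inter}) on $\cE_2$, and hence on $\cE_1$. So for each $g$ of norm one, the map $G\mapsto\Gamma(g\otimes G)$ together with $B=X_p$ is an extension for $\cG_T$. Rigidity and polarization in $g$ give (\ref{compress}) on $\cE_1$, and so on $\cM$. For $\xi=V^0\fii$ and $\xi'=g(X^0_q)V^0\fii$ this reads
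$$
\int g(q)h(p)\,dE_{\fii,\fii}=\int g(q)h(p)\,dA^T_{\fii,\fii}.
$$
Thus $E=A^T$.
\end{proof}

\begin{theorem}\label{pure}
Let $T=\kb\psi\psi$, $\psi\in\cS$, and let $U$ be the set of points at which $\psi$ is not flat. If $A^T$ is determinate, then $U$ is connected and $U-U=\R^d$. If the position distributions of $T$ are determinate, these two conditions are also sufficient.
\end{theorem}

\begin{proof}
Here $\Omega=\overline\psi$, so the elements of $\cG_T$ are flat outside $U$. Near each point of $U$ some $\partial^\beta\Omega$ has no zeros, and a partition of unity gives $C_c^\infty(U)\subseteq\cG_T$. Apply Theorems \ref{domain} and \ref{reduction}.
\end{proof}

For example, every exponentially decreasing $\psi\in\cS$ whose zeros have finite order generates a determinate observable, whatever its momentum distribution. For $d=1$ the condition says that the set where $\psi$ is flat is empty or a closed half-line. In this case mixed states can be treated too.

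\begin{theorem}\label{mixed}
Let $d=1$, and let the position distribution of $T$ be determinate. Then $A^T$ is determinate if and only if $(\partial+1)\cG_T$ or $(\partial-1)\cG_T$ is dense in $\overline{\cG_T}$. If $T$ has finite rank, this happens if and only if at least one of the following holds.
\begin{enumerate}
\item[{\rm(L)}] Whenever a function in the range of $T$ is flat at a point $b$, it vanishes on $(-\infty,b]$.
\item[{\rm(R)}] Whenever a function in the range of $T$ is flat at a point $b$, it vanishes on $[b,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion combines Theorem \ref{reduction} and Lemma \ref{naimark}. Let $\dim\fh<\infty$. By reflection it suffices to show that (L) is equivalent to the density of $(\partial+1)\cG_T$.

The range of $T$ consists of the functions $\psi_v(y)=\ip{\Omega(y)}v$, $v\in\fh$. Put $\fh_y=\lin\{\Omega^{(k)}(y):k\in\N\}$. Then $\psi_v$ is flat at $y$ exactly when $v\perp\fh_y$. Also $\fh_y=\{G(y):G\in\cG_T\}$.

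Assume the density, and let $v\perp\fh_b$. For $G\in\cG_T$,
$$
\int_{-\infty}^be^y\ip v{G'(y)+G(y)}\,dy=e^b\ip v{G(b)}=0.
$$
So $e^y\chi_{(-\infty,b)}(y)\,v$ is orthogonal to $\overline{\cG_T}$, and in particular to every $f\Omega$. Hence $\psi_v=0$ on $(-\infty,b]$.

Conversely, (L) implies that $\fh_x\subseteq\fh_y$ for $x\le y$. Since $\dim\fh_y$ is lower semicontinuous, there are points $-\infty=b_0<b_1<\dots<b_s<b_{s+1}=\infty$ such that $\fh_y$ is a constant space $\fh^{(i)}$ on $(b_i,b_{i+1}]\cap\R$. Near any point of $(b_i,b_{i+1})$, finitely many $\Omega^{(k)}$ form a smooth frame of $\fh^{(i)}$. So $\cG_T$ contains $C_c^\infty((b_i,b_{i+1});\fh^{(i)})$.

Let $g\in\overline{\cG_T}$ be orthogonal to $(\partial+1)\cG_T$. On $(b_i,b_{i+1})$ it takes values in $\fh^{(i)}$ and satisfies $g'=g$, so $g(y)=e^yv_i$ with $v_i\in\fh^{(i)}$. Square integrability gives $v_s=0$. Suppose that $v_i=0$ for some $i\ge1$. Testing with $G\in\cG_T$ supported near $b_i$ gives $\ip{v_{i-1}}{G(b_i)}=0$. Thus $v_{i-1}\perp\fh_{b_i}=\fh^{(i-1)}$, and $v_{i-1}=0$. It follows that $g=0$.
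\end{proof}

\begin{remark}\label{symplectic}\rm
A metaplectic unitary $S$ preserves $\cS$, and $A^{STS^*}$ arises from $SA^TS^*$ by a linear change of variables. By Lemma \ref{schwartz}, $A^{STS^*}$ is determinate if and only if $A^T$ is. The hypotheses of Sections 6 and 7 may therefore be checked in any linear canonical coordinates.
\end{remark}

\section{The uniqueness of $A^T$ in relation to its probability measures and its generating state}

Let $d=1$ and $T=\kb\psi\psi$. We first show that the determinacy of $A^T$ may be invisible in its probability measures. A determinate $2\times2$ matrix measure for which some of the scalar measures are indeterminate is discussed in \cite[Section 2.3]{CEEZ}. Here all of them are.

\begin{theorem}\label{halfline}
Let $\psi(y)=ce^{-y-1/y}$ for $y>0$ and $\psi(y)=0$ for $y\le0$, with $c>0$ a normalizing constant. Then $A^T$ is determinate, but there is no $\fii\ne0$ for which $A^T_{\fii,\fii}$ is determinate.
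\end{theorem}

\begin{proof}
The position distribution is exponentially bounded and $U=(0,\infty)$, so $A^T$ is determinate by Theorem \ref{pure}.

If $\fii\notin\cS$, then $A^T_{\fii,\fii}$ does not have all its moments. Let $0\ne\fii\in\cS$ and $f_q(y)=\fii(q+y)\psi(y)$. The density of $A^T_{\fii,\fii}$ is $|F|^2$, where $F(q,p)=\hat f_q(p)$ is a nonzero Schwartz function. The convolution $f_q*f_q$ vanishes on $(-\infty,0]$, so it is flat at $0$. This means that $\int p^kF(q,p)^2\,dp=0$ for all $k$ and $q$. The nonnegative densities $|F|^2+\operatorname{Re}(\theta F^2)$, $|\theta|\le1$, therefore all have the same moments, and they do not all coincide.
\end{proof}

In the other direction, the necessary condition of Corollary \ref{states} is not sufficient. Of the two obstructions in Theorem \ref{pure}, a disconnected $U$ reflects the known fact that moments do not detect the relative phase of separated wave packets \cite{APP}. A point $a\notin U-U$ gives instead the noncovariant observable $(1+\cos a\cdot p)\,dA^T(q,p)$. Modulations of this kind were used in \cite{HP} to study the extremality of $A^T$. The second obstruction can occur on its own.

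\begin{theorem}\label{bump}
Let $\psi\in\cS$ be a unit vector which is positive on $(0,1)$ and zero elsewhere. Then $A^T$ is not determinate, although it is $\cF$-equivalent to no other phase space observable $A^{T'}$.
\end{theorem}

\begin{proof}
The first claim follows from Theorem \ref{pure}, as $U-U=(-1,1)$. Let $A^{T'}$ be $\cF$-equivalent to $A^T$, with $T'=\sum_i\kb{\phi_i}{\phi_i}$. By Corollary \ref{states}, $T'$ has the moments of $T$. A compactly supported measure is determinate, so the two states have the same position distribution, and the $\phi_i$ vanish outside $[0,1]$. For all $r_0,r_1$,
$$
\sum_i\|r_1\phi_i'+r_0\phi_i\|^2=\|r_1\psi'+r_0\psi\|^2 .
$$
Let $r_1\to\psi$ and $r_0\to-\psi'$ uniformly on $[0,1]$. We obtain $\psi\phi_i'=\psi'\phi_i$. So each $\phi_i$ is a multiple of $\psi$, and $T'=T$.
\end{proof}

\begin{remark}\label{open}\rm
The hypothesis on the position distributions in Theorem \ref{pure} cannot be omitted. If $\psi$ is as in Theorem \ref{bump}, then $\hat\psi$ is real analytic and so nowhere flat. Yet by Remark \ref{symplectic} it generates an indeterminate observable. We do not know a criterion valid for all generating states. In particular, we do not know whether (iii) implies (ii) in Theorem \ref{passive} when the weights are not monotone.
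\end{remark}

\begin{thebibliography}{99}

\bibitem{APP}
Y. Aharonov, H. Pendleton, A. Petersen,
Modular variables in quantum theory,
{\em Int. J. Theor. Phys.} {\bf 2} (1969), 213--230.

\bibitem{Akh}
N.I. Akhiezer,
{\em The Classical Moment Problem}, Oliver and Boyd, Edinburgh, 1965.

\bibitem{AG}
N.I. Akhiezer, I.M. Glazman,
{\em Theory of Linear Operators in Hilbert Space, Vol. 2}, Ungar, New York, 1963.

\bibitem{BeTh}
C. Berg, M. Thill,
Rotation invariant moment problems,
{\em Acta Math.} {\bf 167} (1991), 207--227.

\bibitem{deB}
L. de Branges,
The Bernstein problem,
{\em Proc. Amer. Math. Soc.} {\bf 10} (1959), 825--832.

\bibitem{CD}
P. Chakraborty, D.E. Dutkay,
Commuting self-adjoint extensions of the partial differential operators on disconnected sets,
arXiv:2506.23720.

\bibitem{CEEZ}
R.E. Curto, A. Ech-charyfy, H. El Azhar, E.H. Zerouali,
The local operator moment problem on $\R$,
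arXiv:2605.04392.

\bibitem{DLY}
A. Dvure\v censkij, P. Lahti, K. Ylinen,
The uniqueness question in the multidimensional moment problem with applications to phase space observables,
arXiv:quant-ph/0108059.

\bibitem{Fuglede}
B. Fuglede,
Commuting self-adjoint partial differential operators and a group theoretic problem,
{\em J. Funct. Anal.} {\bf 16} (1974), 101--121.

\bibitem{HP}
T. Heinosaari, J.-P. Pellonp\"a\"a,
Generalized coherent states and extremal positive operator valued measures,
arXiv:1112.4280.

\bibitem{Holevo}
A.S. Holevo,
{\em Probabilistic and Statistical Aspects of Quantum Theory}, North-Holland, Amsterdam, 1982.

\bibitem{deJeu}
M. de Jeu,
Determinate multidimensional measures, the extended Carleman theorem and quasi-analytic weights,
{\em Ann. Probab.} {\bf 31} (2003), 1205--1227.

\bibitem{KKW}
M. Keyl, J. Kiukas, R.F. Werner,
Schwartz operators,
arXiv:1503.04086.

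\bibitem{KL}
J. Kiukas, P. Lahti,
On the moment limit of quantum observables, with an application to the balanced homodyne detection,
{\em J. Mod. Optics} {\bf 55} (2008), 1175--1198.

\bibitem{KLY06}
J. Kiukas, P. Lahti, K. Ylinen,
Phase space quantization and the operator moment problem,
{\em J. Math. Phys.} {\bf 47} (2006), 072104.

\bibitem{KLY08}
J. Kiukas, P. Lahti, K. Ylinen,
Semispectral measures as convolutions and their moment operators,
arXiv:0809.0424.

\bibitem{Ma}
S. Ma,
Moment nullity and isomoment states in continuous-variable quantum systems,
arXiv:2612.28800.

\bibitem{Petersen}
L.C. Petersen,
On the relation between the multidimensional moment problem and the one-dimensional moment problem,
{\em Math. Scand.} {\bf 51} (1982), 361--366.

\bibitem{PuSch}
M. Putinar, K. Schm\"udgen,
Multivariate determinateness,
arXiv:0810.0840.

\bibitem{RS}
M. Reed, B. Simon,
{\em Methods of Modern Mathematical Physics I: Functional Analysis}, Academic Press, New York, 1980.

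\end{thebibliography}
\end{document}
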